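\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Oe}{\Omega_\varepsilon}

\begin{document}

\title[A short proof of sharp stability for the second Robin eigenvalue]{A short proof of sharp stability for the second Robin eigenvalue with negative boundary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Song and Zou that the deficit in the Freitas--Laugesen inequality for the second Robin eigenvalue controls the square of the Fraenkel asymmetry, and that the exponent $2$ is optimal. The estimate follows by completing a square in Weinberger's argument, and it holds on the whole Freitas--Laugesen range of parameters. Optimality follows from one explicit shear of the ball, whose first-order effect on the eigenvalue vanishes by parity.
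\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $n\geq2$, a real number $\alpha$, and a bounded Lipschitz domain $\Omega\subset\R^n$ with outer unit normal $\nu$. We write $\lambda_1(\Omega;\alpha)<\lambda_2(\Omega;\alpha)\leq\cdots$ for the eigenvalues of the Robin problem
\[
\begin{cases}
-\Delta u=\lambda u &\text{in }\Omega,\\
\frac{\partial u}{\partial\nu}+\alpha u=0 &\text{on }\partial\Omega.
\end{cases}
\]
They are the min--max values of the Rayleigh quotient
\[
Q[u;\Omega,\alpha]=\frac{\int_\Omega|\nabla u|^2\,dx+\alpha\int_{\partial\Omega}u^2\,d\Hn}{\int_\Omega u^2\,dx},\qquad u\in H^1(\Omega)\setminus\{0\}.
\]

For $\alpha>0$, balls minimize $\lambda_1$ at fixed volume, by the work of Bossel \cite{Bossel} and Daners \cite{Daners}. Bucur, Ferone, Nitsch and Trombetti \cite{BFNT} bounded the deficit in this inequality from below by a multiple of the square of the Fraenkel asymmetry
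\[
\A(\Omega)\coloneqq\min\left\{\frac{|\Omega\Delta B|}{|B|}:\ B\text{ is a ball with }|B|=|\Omega|\right\}\leq2.
\]
For $\alpha<0$ one might expect balls to maximize $\lambda_1$, but Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{FK} showed that this fails when $|\alpha|$ is large.

Our subject is the second eigenvalue. At $\alpha=0$ it is the first positive Neumann eigenvalue $\mu_2(\Omega)$, which balls maximize by the theorem of Szeg\H{o} \cite{Szego} and Weinberger \cite{Weinberger}. Freitas and Laugesen carried this result over to negative parameters. Throughout the introduction, $B$ is a ball with $|B|=|\Omega|$ and $R$ is its radius.

\begin{thmA}[\cite{FL}]
If $-\frac{n+1}{n}R^{-1}\leq\alpha\leq0$, then $\lambda_2(\Omega;\alpha)\leq\lambda_2(B;\alpha)$, and only balls give equality.
\end{thmA}

Chen, Song and Zou then established a sharp quantitative version on a smaller interval.

\begin{thmB}[{\cite[Theorems 1.1 and 1.5]{CSZ}}]
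If $-R^{-1}<\alpha<0$, then $\lambda_2(B;\alpha)-\lambda_2(\Omega;\alpha)\geq\gamma\A(\Omega)^2$ for some $\gamma=\gamma(n,\alpha,R)>0$. The exponent $2$ cannot be lowered.
\end{thmB}

The purpose of this paper is to give a simpler proof of both assertions of Theorem B. The argument does not use Theorem A, and it covers the whole interval of that theorem at once.

\begin{theorem}\label{thm:stability}
For $-\frac{n+1}{n}R^{-1}\leq\alpha\leq0$ we have
\begin{equation}\label{eq:main}
\lambda_2(B;\alpha)-\lambda_2(\Omega;\alpha)\geq\gamma\,\A(\Omega)^2,\qquad
\gamma\coloneqq\min\left\{\frac{7(n-1)}{128\,nR^2},\ \frac{\lambda_2(B;\alpha)+\alpha^2}{4}\right\}>0.
\end{equation}
If $-R^{-1}\leq\alpha\leq0$, then $\gamma=\frac{7(n-1)}{128\,nR^2}$.
\end{theorem}

The case $\alpha=0$ is the quantitative Szeg\H{o}--Weinberger inequality of Brasco and Pratelli \cite{BP}. Here $\omega_n$ denotes the volume of the unit ball $\B\subset\R^n$.

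\begin{corollary}
We have $\mu_2(B)-\mu_2(\Omega)\geq\frac{7(n-1)}{128\,n}\,\omega_n^{2/n}|\Omega|^{-2/n}\A(\Omega)^2$.
\end{corollary}

\begin{remark}
Nothing is lost in the constant. With $g$ as in Section \ref{sec:ball}, the constant found in \cite[Section 3]{CSZ} is $\frac{7(n-1)}{256\,nR^2}\,\omega_n\big/\int_\B g^2\,dx$. On the interval of Theorem B we have $g(r)\geq r$ by Lemma \ref{lem:ball}, so $\int_\B g^2\,dx\geq\omega_n/2$ and our $\gamma$ is at least as large.
\end{remark}

The second assertion of Theorem B is contained in the next result.

\begin{theorem}\label{thm:sharp}
Let $\alpha\leq0$ and $R>0$. There are constants $c,C>0$ and, for small $\e>0$, smooth bounded domains $\Oe$ with $|\Oe|=|B|$ such that
\[
c\e\leq\A(\Oe)\leq C\e\qquad\text{and}\qquad\lambda_2(B;\alpha)-\lambda_2(\Oe;\alpha)\leq C\e^2.
\]
In particular, \eqref{eq:main} is false for every exponent smaller than $2$ and every positive constant.
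\end{theorem}

Let us compare the proofs with the earlier ones. Like \cite{CSZ}, we prove Theorem \ref{thm:stability} by Weinberger's method \cite{Weinberger}. The test functions and the treatment of the boundary integral are those of \cite{FL}. The idea of extracting the asymmetry from a spherical shell is from \cite{BP}, and the lower bound \eqref{eq:outside} for a derivative outside the ball is essentially the one in \cite[Lemma 3.1]{CSZ}. The proof in \cite{CSZ} rests on the monotonicity of an energy density \cite[Lemma 8]{FL}, which is shown by differentiating the density and inserting the Bessel equation; see also \cite{LWW}. We do not need that lemma. After completing a square, each of the three terms of the density can be compared directly with its value on the sphere. The sign of $\lambda_2(B;\alpha)$ then plays no role, which removes the obstruction described in \cite[Remark 1.4]{CSZ}.

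The larger simplification concerns sharpness, where the difficulty is that $\lambda_2(B;\alpha)$ is multiple. One needs a perturbation that has no first-order effect on the whole eigenspace. This idea is due to Brasco and Pratelli \cite{BP} and Brasco, De Philippis and Ruffini \cite{BDR}, who use radial graphs orthogonal to the spherical harmonics of degree at most two. In \cite{CSZ} their scheme is adapted by means of a nodal domain argument, extensions of eigenfunctions and an elliptic bootstrap. For the Neumann problem, Li and Wang \cite{LW} treat such perturbations by analytic perturbation theory and the asymmetry estimate of \cite{BDR}. We use instead the shear $x\mapsto x+\e x_2^2e_1$. It preserves volume exactly, its first-order term vanishes on the eigenspace because the integrands are odd, and its asymmetry can be read off from the midpoints of chords. The rest is the elementary estimate that underlies second-order perturbation theory (cf.\ \cite{Kato}). No information about the eigenfunctions of $\Oe$ is required.

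Section \ref{sec:ball} records what we use about the ball. Theorem \ref{thm:stability} is proved in Section \ref{sec:stability}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Preliminaries on the Robin eigenfunctions of the ball}\label{sec:ball}

Since $\lambda_k(\Omega;\alpha)=R^{-2}\lambda_k(R^{-1}\Omega;R\alpha)$, we may take $R=1$ from now on. We put
\[
a\coloneqq-\alpha\geq0,\qquad\lambda\coloneqq\lambda_2(\B;\alpha),\qquad r\coloneqq|x|.
\]
Apart from textbook facts, we quote only the following outcome of separation of variables.

\begin{proposition}[{\cite[Section 5]{FL}}]\label{prop:ball}
The first Robin eigenvalue of $\B$ is simple, and the eigenspace of $\lambda$ is spanned by the functions $g(r)x_i/r$, $1\leq i\leq n$, where $g(0)=0$ and $g$ is strictly increasing on $[0,1]$. If $a>1$, then $rg'<ag$ on $(0,1)$.
\end{proposition}

We normalize $g(1)=1$. Then $0\leq g\leq1$ on $[0,1]$, and the Robin problem reads
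\begin{equation}\label{eq:ode}
\big(r^{n+1}(g/r)'\big)'=-\lambda r^ng,\qquad g'(1)=a.
\end{equation}

\begin{lemma}\label{lem:ball}
\begin{enumerate}
\item[(i)] $(1-a)(g(r)-r)\geq0$ for $0\leq r\leq1$.
\item[(ii)] $\lambda+a^2\geq1$ if $a\leq1$, and $\lambda+a^2>0$ if $1<a\leq\frac{n+1}{n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating \eqref{eq:ode} gives $r^{n+1}(g/r)'=-\lambda\int_0^rs^ng(s)\,ds$. Hence $(g/r)'$ has the same sign throughout $(0,1]$, namely that of its value $a-1$ at $r=1$. This proves (i).

At $r=1$ the same identity says that $\lambda I=1-a$, where $I=\int_0^1s^ng(s)\,ds$. If $a\leq1$, we use $I\leq\frac12$ to get $\lambda+a^2\geq2(1-a)+a^2\geq1$. If $a>1$, then $g/r^a$ is strictly decreasing, so $g>r^a$ on $(0,1)$ and $I>1/(n+1+a)$. Therefore
\[
\lambda+a^2>(1-a)(n+1+a)+a^2=n+1-na.\qedhere
\]
\end{proof}

Explicit bounds for $\lambda$ of the kind in (ii) already appear in \cite[Section 6]{FL}. The case $a>1$ is needed only to go beyond the interval of Theorem B.

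\section{Stability of the second Robin eigenvalue}\label{sec:stability}

Let $|\Omega|=\omega_n$ and $\Lambda\coloneqq\lambda_2(\Omega;\alpha)$. We begin with the test functions of \cite{FL}. Extend $g$ by
\[
g(r)\coloneqq e^{a(r-1)}\qquad\text{for }r\geq1.
\]
Then $g$ is nondecreasing, and $\varphi(x)\coloneqq g(r)x/r$ is a $C^1$ vector field on $\R^n$. It is the gradient of $G(x)\coloneqq\int_0^{|x|}g(s)\,ds$.

Let $u_1\geq0$ be a first eigenfunction of $\Omega$. The function $y\mapsto\int_\Omega G(x-y)u_1(x)\,dx$ tends to $+\infty$ as $|y|\to\infty$, so it has a minimum point. After translating $\Omega$, we may assume that this point is the origin, and then $\int_\Omega\varphi\,u_1\,dx=0$. Thus each component of $\varphi$ is a test function for $\Lambda$. Adding the $n$ resulting inequalities, we get
\begin{equation}\label{eq:test}
\Lambda\int_\Omega g^2\,dx\leq\int_\Omega\Big((g')^2+\frac{n-1}{r^2}g^2\Big)\,dx-a\int_{\partial\Omega}g^2\,d\Hn.
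\end{equation}
The divergence theorem, applied to the $C^1$ field $|\varphi|\varphi=g^2x/r$, gives
\begin{equation}\label{eq:div}
\int_{\partial\Omega}g^2\,d\Hn\geq\int_\Omega\Big(2gg'+\frac{n-1}{r}g^2\Big)\,dx.
\end{equation}
We insert \eqref{eq:div} in \eqref{eq:test}, move everything to the right, and complete the square. The resulting integrand is
\begin{equation}\label{eq:H}
H\coloneqq(g'-ag)^2-(\Lambda+a^2)g^2+(n-1)k,\qquad\text{where}\quad k\coloneqq(1-ar)\frac{g^2}{r^2}.
\end{equation}
On the ball, \eqref{eq:div} is an equality, and so is \eqref{eq:test} with $\lambda$ in place of $\Lambda$. Hence
\begin{equation}\label{eq:two}
\int_\Omega H\,dx\geq0\qquad\text{and}\qquad\int_\B H\,dx=(\lambda-\Lambda)\int_\B g^2\,dx.
\end{equation}

\begin{lemma}\label{lem:H}
If $\Lambda+a^2\geq0$, then
\[
H(r)\geq H(1)\quad\text{for }0<r\leq1,\qquad H(1)-H(r)\geq\frac{7(n-1)}{16}\big(1-r^{-2}\big)\quad\text{for }r\geq1.
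\]
\end{lemma}

\begin{proof}
The first term of $H$ is nonnegative and vanishes for $r\geq1$. The second is nonincreasing. So only $k$ has to be examined. For $r\leq1$, Lemma \ref{lem:ball}(i) gives
\[
k(r)-k(1)=a(1-r)\frac{g^2}{r^2}+(1-a)\Big(\frac{g^2}{r^2}-1\Big)\geq0.
\]
For $r\geq1$ we have $g'=ag$ and $g\geq1$, so
\begin{equation}\label{eq:outside}
-k'(r)=\Big(2\big(ar-\tfrac34\big)^2+\tfrac78\Big)\frac{g^2}{r^3}\geq\frac{7}{8r^3}.
\end{equation}
Integrating from $1$ to $r$ yields $k(1)-k(r)\geq\frac7{16}(1-r^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
The statements about $\gamma$ follow from Lemma \ref{lem:ball}(ii). If $\Lambda<-a^2$, then $\lambda-\Lambda>\lambda+a^2\geq4\gamma\geq\gamma\A(\Omega)^2$ and we are done.

Suppose that $\Lambda\geq-a^2$. The sets $\Omega\setminus\B$ and $\B\setminus\Omega$ have the same volume $m\omega_n$, where $\A(\Omega)/2\leq m\leq1$. By \eqref{eq:two} and Lemma \ref{lem:H},
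\[
(\lambda-\Lambda)\int_\B g^2\,dx\geq\int_{\B\setminus\Omega}\big(H-H(1)\big)\,dx+\int_{\Omega\setminus\B}\big(H(1)-H\big)\,dx
\geq\frac{7(n-1)}{16}\int_{\Omega\setminus\B}\big(1-r^{-2}\big)\,dx.
\]
Since $1-r^{-2}$ is increasing, the last integral does not increase if we replace $\Omega\setminus\B$ by the shell $\{1<r^n<1+m\}$ of equal volume. On this shell put $t=r^n-1\in(0,1)$. Bernoulli's inequality gives
\[
r^{-2}=\Big(1-\frac{t}{1+t}\Big)^{2/n}\leq1-\frac{2t}{n(1+t)}\leq1-\frac tn.
\]
Consequently,
\[
(\lambda-\Lambda)\int_\B g^2\,dx\geq\frac{7(n-1)}{16}\,\omega_n\int_0^m\frac tn\,dt\geq\frac{7(n-1)}{128\,n}\,\omega_n\,\A(\Omega)^2.
\]
As $0<\int_\B g^2\,dx\leq\omega_n$, this proves \eqref{eq:main}.
\end{proof}

\section{Sharpness of the exponent}\label{sec:sharp}

In this section $a\geq0$ is arbitrary, and $c,C$ denote positive constants that depend only on $n$ and $a$ and may change from line to line.

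\subsection{The construction and its asymmetry}
For $0<\e\leq1$ let
\[
T(x)\coloneqq x+\e x_2^2e_1,\qquad\Oe\coloneqq T(\B).
\]
The map $T$ is a diffeomorphism of $\R^n$ with $\det DT=1$. Hence $\Oe$ is a smooth bounded domain with $|\Oe|=\omega_n$.

\begin{lemma}\label{lem:asym}
We have $c\e\leq\A(\Oe)\leq C\e$.
\end{lemma}

\begin{proof}
Write $y=(x_2,\dots,x_n)$ and slice in the direction $e_1$. The slice $I_y$ of $\Oe$ is the slice of $\B$ shifted by $\e x_2^2$. Thus $|\Oe\Delta\B|\leq C\e$, which is the upper bound.

Let $B'$ be any ball, and write the first coordinate of its center as $\e t$. Each slice $J_y$ of $B'$ is empty or is an interval with midpoint $\e t$. Let $|y|<\frac12$, so that $|I_y|\geq1$. If $I_y$ and $J_y$ are disjoint, then $|I_y\Delta J_y|\geq1$. Otherwise $|I_y\Delta J_y|$ is the distance between the left endpoints plus the distance between the right endpoints, which is at least twice the distance $\e|x_2^2-t|$ between the midpoints. Therefore
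\[
|\Oe\Delta B'|\geq\e\int_{\{|y|<1/2\}}\min\big\{1,\,2|x_2^2-t|\big\}\,dy.
\]
The integral is a positive continuous function of $t$ and is constant for $|t|\geq1$. So it has a positive lower bound.
\end{proof}

\subsection{A lower bound for the second eigenvalue}

\begin{lemma}\label{lem:eig}
For all small $\e>0$ we have $\lambda_2(\Oe;\alpha)\geq\lambda-C\e^2$.
\end{lemma}

\begin{proof}
Every two-dimensional subspace of $H^1(\Oe)$ contains a function $u$ such that $v\coloneqq u\circ T$ has norm one in $L^2(\B)$ and is orthogonal there to the first eigenfunction of $\B$. By the min--max principle, it suffices to show that $Q[u;\Oe,\alpha]\geq\lambda-C\e^2$ for every such $u$.

We first change variables. Since $\det DT=1$ and $(DT)^{-\top}p=p-2\e x_2p_1e_2$ for $p\in\R^n$, we have $\int_{\Oe}u^2\,dx=1$ and
\[
|\nabla u|^2\circ T=|\nabla v-2\e x_2\,\partial_1v\,e_2|^2\geq|\nabla v|^2-4\e x_2\,\partial_1v\,\partial_2v.
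\]
On $\partial\B$ the surface Jacobian of $T$ is
\[
|(DT)^{-\top}x|=\big(1-4\e x_1x_2^2+4\e^2x_1^2x_2^2\big)^{1/2}\leq1-2\e x_1x_2^2+\tfrac12\e^2,
\]
because $\sqrt{1+z}\leq1+z/2$ and $4x_1^2x_2^2\leq1$. It follows that
\begin{equation}\label{eq:expand}
Q[u;\Oe,\alpha]-\lambda\geq q(v)+\e\,\ell(v)-\frac{a\e^2}{2}\int_{\partial\B}v^2\,d\Hn,
\end{equation}
where $q$ and $\ell$ are the bounded quadratic forms on $H^1(\B)$ given by
\begin{align*}
q(v)&\coloneqq\int_\B\big(|\nabla v|^2-\lambda v^2\big)\,dx-a\int_{\partial\B}v^2\,d\Hn,\\
\ell(v)&\coloneqq-4\int_\B x_2\,\partial_1v\,\partial_2v\,dx+2a\int_{\partial\B}x_1x_2^2\,v^2\,d\Hn.
\end{align*}

Now write $v=\xi+w$, where $\xi$ is the $L^2(\B)$-projection of $v$ onto the eigenspace of $\lambda$, and put $s\coloneqq\|w\|_{H^1(\B)}$. The eigenspace has finite dimension, so $\|\xi\|_{H^1(\B)}\leq C$. We estimate $q(v)$ and $\ell(v)$ in terms of $s$.

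The weak form of the equation for $\xi$ gives $q(v)=q(w)$. Since $w$ is orthogonal to the first two eigenspaces,
\[
q(w)\geq\big(\lambda_{n+2}(\B;\alpha)-\lambda\big)\|w\|_{L^2}^2,\qquad\text{with }\lambda_{n+2}(\B;\alpha)>\lambda.
\]
The trace inequality $\int_{\partial\B}w^2\,d\Hn\leq n\|w\|_{L^2}^2+2\|w\|_{L^2}\|\nabla w\|_{L^2}$ gives $s^2\leq2q(w)+C\|w\|_{L^2}^2$. Together these show that $q(v)\geq cs^2$.

By Proposition \ref{prop:ball}, $\xi(-x)=-\xi(x)$. Both integrands in $\ell(\xi)$ are therefore odd, and
\[
\ell(\xi)=0.
\]
Hence $|\ell(v)|=|\ell(\xi+w)-\ell(\xi)|\leq Cs(1+s)$.

Inserting these bounds in \eqref{eq:expand}, we obtain for small $\e$
\[
Q[u;\Oe,\alpha]-\lambda\geq cs^2-C\e s(1+s)-C\e^2(1+s^2)\geq\frac c2s^2-C\e s-C\e^2.
\]
The right-hand side is at least $-\big(\frac{C^2}{2c}+C\big)\e^2$ for every $s$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
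The estimates are Lemmas \ref{lem:asym} and \ref{lem:eig}. If \eqref{eq:main} held with an exponent $0<p<2$ and a constant $\gamma'>0$, they would give $\gamma'(c\e)^p\leq C\e^2$ for all small $\e>0$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bossel} M.-H. Bossel, \emph{Membranes \'elastiquement li\'ees: extension du th\'eor\`eme de Rayleigh--Faber--Krahn et de l'in\'egalit\'e de Cheeger}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{302} (1986), 47--50.

\bibitem{BDR} L. Brasco, G. De Philippis and B. Ruffini, \emph{Spectral optimization for the Stekloff--Laplacian: the stability issue}, J. Funct. Anal. \textbf{262} (2012), 4675--4710.

\bibitem{BP} L. Brasco and A. Pratelli, \emph{Sharp stability of some spectral inequalities}, Geom. Funct. Anal. \textbf{22} (2012), 107--135.

\bibitem{BFNT} D. Bucur, V. Ferone, C. Nitsch and C. Trombetti, \emph{The quantitative Faber--Krahn inequality for the Robin Laplacian}, J. Differential Equations \textbf{264} (2018), 4488--4503.

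\bibitem{CSZ} Z. Chen, Z. Song and W. Zou, \emph{Sharp stability on the second Robin eigenvalue with negative boundary parameters}, arXiv:2512.04584 (2025).

\bibitem{Daners} D. Daners, \emph{A Faber--Krahn inequality for Robin problems in any space dimension}, Math. Ann. \textbf{335} (2006), 767--785.

\bibitem{FK} P. Freitas and D. Krej\v{c}i\v{r}\'{\i}k, \emph{The first Robin eigenvalue with negative boundary parameter}, Adv. Math. \textbf{280} (2015), 322--339.

\bibitem{FL} P. Freitas and R. S. Laugesen, \emph{From Neumann to Steklov and beyond, via Robin: the Weinberger way}, Amer. J. Math. \textbf{143} (2021), 969--994; arXiv:1810.07461.

\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{LWW} X. Li, K. Wang and H. Wu, \emph{On the second Robin eigenvalue of the Laplacian}, arXiv:2003.03087 (2020).

\bibitem{LW} Y. Li and Z. Wang, \emph{Spectral and geometric stability for the reciprocal sum of Neumann eigenvalues}, arXiv:2607.19008 (2026).

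\bibitem{Szego} G. Szeg\H{o}, \emph{Inequalities for certain eigenvalues of a membrane of given area}, J. Rational Mech. Anal. \textbf{3} (1954), 343--356.

\bibitem{Weinberger} H. F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem}, J. Rational Mech. Anal. \textbf{5} (1956), 633--636.

\end{thebibliography}

\end{document}
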